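\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openquestion}{Open question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rle}{\textsf{Rule~110}}
\newcommand{\gate}[1]{\textup{\textsf{#1}}}
\newcommand{\lv}{\blacksquare}

\title{Two States Suffice for Asynchronous Universality\\ in the Plane, but Not on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many states an asynchronous cellular automaton (ACA) needs for universal computation when an adversary chooses the order of updates. The smallest known examples, due to Baburin, Cook, Gr\"otschla, Plesner and Wattenhofer, have $3$ states with the von Neumann neighborhood and $6$ states with first neighbors on the line. We construct a universal $2$-state von Neumann automaton, which is optimal and also settles the Moore neighborhood. On the line we construct a universal $4$-state first neighbors automaton and prove that no $2$-state one exists. This resolves five of the six cases left open in their asynchronous universality frontier. The case of $3$ states on the line remains open.
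\end{abstract}

\section{Introduction}

Very simple cellular automata (CAs) can carry out arbitrary computations. Two states are enough in the plane, as Banks \cite{banks} showed for the von Neumann neighborhood, and they are enough on the line, by Cook's theorem on \rle{} \cite{cook04}. Both constructions depend on a clock shared by all cells. In an asynchronous cellular automaton (ACA) there is no such clock, and a computation has to succeed in whatever order the cells are updated. It is natural to ask how many additional states this costs.

Nakamura \cite{nakamura} showed that a $q$-state CA can be simulated asynchronously with $3q^2$ states, and G\'acs \cite{gacs} gave an algebraic criterion for the update order to be irrelevant. Smaller universal automata were obtained in the plane from delay-insensitive circuits \cite{lee03,lee05,adachi,schneider}. Recently, Baburin, Cook, Gr\"otschla, Plesner and Wattenhofer \cite{baburin} organized these results into a \emph{universality frontier} and moved it to $3$ states for the von Neumann neighborhood and $6$ states for first neighbors. They left six cases undecided: $2$ states for the von Neumann and Moore neighborhoods, and $2$ to $5$ states for first neighbors.

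\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
neighborhood & previously known & this work\\
\hline
first neighbors & between $2$ and $6$ \cite{baburin} & $\mathbf 3$ or $\mathbf 4$\\
von Neumann & $2$ or $3$ \cite{baburin} & $\mathbf 2$\\
Moore & $2$ or $3$ \cite{schneider} & $\mathbf 2$\\
\hline
\end{tabular}
\caption{The least number of states of a universal ACA.}
\label{tab:frontier}
\end{table}

\paragraph{Our contributions}
We work in the adversarial model of \cite{baburin} and decide five of these six cases (see Table~\ref{tab:frontier}). It turns out that asynchrony costs no states in the plane and at least one on the line.
\begin{itemize}
\item In Section~\ref{sec:simulation} we simulate \rle{} with $4$ states. The saving comes from letting the simulated data decide which of two neighbors is updated first.
\item In Section~\ref{sec:lower} we prove that no $2$-state first neighbors ACA is universal. One argument covers all $256$ rules.
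\item In Section~\ref{sec:small} we prove that the $4$-state automaton is universal, and we construct a universal $2$-state von Neumann automaton. The latter computes on a doubly periodic, stable background and changes each cell at most once.
\end{itemize}
All proofs can be checked by hand.

\section{Background}\label{sec:background}

A cellular automaton $(S,N,f,\Z^d)$ has a finite state set $S$, a neighborhood $N$ and a local rule $f\colon S^N\to S$. \emph{First neighbors} means $d=1$ and $N=(-1,0,1)$. For $d=2$, the \emph{von Neumann} neighborhood consists of a cell and its four orthogonal neighbors, and the \emph{Moore} neighborhood adds the four diagonal ones. A cell is \emph{active} in a configuration $c\colon\Z^d\to S$ if applying $f$ would change its state, and \emph{stable} otherwise.

\begin{definition}[Update Schedule]
An update schedule is a sequence of subsets $\zeta(0),\zeta(1),\ldots$ of $\Z^d$ in which every cell occurs infinitely often. Starting from $c_0$, an ACA obtains $c_{t+1}$ from $c_t$ by applying $f$ simultaneously to the cells of $\zeta(t)$.
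\end{definition}

\begin{definition}[Update History]
The update history $h$ records, as $h_k(i)$, the state of cell $i$ after its $k$-th change. Thus $h_0=c_0$, and $h_k(i)$ is undefined if $i$ changes fewer than $k$ times. The history is \emph{invariant} if it is the same for all schedules. A \emph{pattern} is a map $p\colon D\to S$ with $D\subset\N\times\Z^d$ finite and nonempty. It \emph{appears} once some translate of it agrees with entries of $h$ that have already been produced.
\end{definition}

If no two neighboring cells can be active together, then updates of active cells commute, and every configuration has an invariant history \cite{gacs}. The \emph{flip automata networks} of \cite{baburin} ensure this by placing an arrow on every edge and letting a cell change only when all its arrows point to it.

\section{Simulating Rule 110 with Four States}\label{sec:simulation}

The local rule of \rle{} is an exclusive or with one exception:
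\[
R(\alpha,\beta,\gamma)=
\begin{cases}
1 & \text{if } \alpha\beta=01,\\
\beta\oplus\gamma & \text{otherwise.}
\end{cases}
\]
We compute a step in two passes. The first copies the row one cell to the left and marks it with bars. The second applies $R$. Normally the left cell of a pair moves first, so that it can still read its right neighbor. At a pair $01$ the second pass reverses this order. The right cell can then recognize the exception, and its new value is always $1$, so the left cell loses no information. Related devices occur in small Turing machines: Cook's $2$-state machine \cite{cook04,cook09} takes two passes per step, and Neary and Woods \cite{neary} handle the case $011$ by a backward move.

\begin{definition}[The Automaton $\mathbb A_4$]
The first neighbors ACA $\mathbb A_4$ has states $0,1,\bar0,\bar1$. Its active transitions are the following, where $x,y,z\in\{0,1\}$:
\begin{align*}
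&\text{(A)}\quad (\bar x,x,y)\mapsto\bar y,
&&\text{(B)}\quad (z,\bar x,\bar y)\mapsto x\oplus y\quad\text{for } xy\ne01,\\
&\text{(C)}\quad (\bar0,\bar1,\bar y)\mapsto1,
&&\text{(D)}\quad (z,\bar0,1)\mapsto1.
\end{align*}
\end{definition}

Draw the arrow $\rightarrow$ between adjacent states of the form $\bar xx$, $z\bar x$ or $\bar0\bar1$, and $\leftarrow$ between all others. In each active transition both arrows point to the middle cell. Hence $\mathbb A_4$ has invariant histories on all configurations.

A row without bars is stable, so the initial configuration must place different cells at different stages of the simulation.

\begin{definition}[Staircase and Diagram]\label{def:diagram}
A \emph{staircase} is a function $\lambda\colon\Z\to\Z$ such that $\lambda(i)-\lambda(i+1)\in\{0,1\}$, $\lambda(i)\to\infty$ as $i\to-\infty$, and $\lambda(i)+i/2$ is bounded below for $i\ge0$.

Let bits $v(i,\ell)$ be given for all $\ell\ge\lambda(i)$. The edge $(i-1,i)$ is \emph{reversed} at an odd level $\ell$ if $\ell\ge\lambda(i-1)$ and $v(i-1,\ell)\,v(i,\ell)=01$. We call $v$ a \emph{diagram} if
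\begin{align}
v(i,\ell+1)&=v(i+1,\ell) &&\text{for even }\ell\ge\lambda(i+1),\label{eq:even}\\
v(i,\ell+1)&=\begin{cases}1&\text{if $(i-1,i)$ is reversed at $\ell$,}\\
v(i,\ell)\oplus v(i+1,\ell)&\text{otherwise,}\end{cases}
&&\text{for odd }\ell\ge\lambda(i).\label{eq:odd}
\end{align}
We write $v^*(i,\ell)$ for the state $v(i,\ell)$, barred if $\ell$ is odd.
\end{definition}

\begin{proposition}[Staircase Simulation]\label{prop:simulation}
Let $v$ be a diagram over a staircase $\lambda$, and start $\mathbb A_4$ from $c_0(i)=v^*(i,\lambda(i))$. Under every schedule, $h_k(i)=v^*(i,\lambda(i)+k)$ for all $i$ and all $k\ge0$.
\end{proposition}

\begin{proof}
Define the current level of cell $i$ as $\lambda(i)$ plus its number of changes. We claim that a cell $i$ at level $\ell$ is in state $v^*(i,\ell)$, and that every edge is described by a line of the following table, in which $\ell$ is odd.
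\[
\begin{array}{llcc}
\text{levels} & \text{condition} & \text{states} & \text{arrow}\\ \hline
(\ell-1,\ell-1) & & xy & \leftarrow\\
(\ell,\ell-1) & & \bar xx & \rightarrow\\
(\ell,\ell) & \text{not reversed at }\ell & \bar x\bar y,\ xy\ne01 & \leftarrow\\
(\ell+1,\ell) & \text{not reversed at }\ell & z\bar x & \rightarrow\\
(\ell,\ell) & \text{reversed at }\ell & \bar0\bar1 & \rightarrow\\
(\ell,\ell+1) & \text{reversed at }\ell & \bar01 & \leftarrow
\end{array}
\]
The last two columns follow from the first two by \eqref{eq:even} and \eqref{eq:odd}. The claim holds initially. Advancing the cell to which an arrow points takes the edge to another line of the table. It therefore suffices to check that a cell with both arrows pointing to it is active and receives the right state.

At an even level its edges are given by lines $2$ and $1$, and (A) implements \eqref{eq:even}. Now let its level be odd. If its left edge is reversed, then the cell holds $\bar1$, its right edge is given by line $3$, and (C) applies. Otherwise its left neighbor is unbarred, and (B) or (D) applies according as its right edge is given by line $3$ or $6$. Each case agrees with \eqref{eq:odd}. This proves the claim.

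It remains to show that no cell stops. Adjacent levels differ by at most one, so if one cell changes finitely often, then all do. In the limit configuration no cell has both arrows pointing to it. Thus either all arrows are $\leftarrow$, or all arrows from some point on are $\rightarrow$. In the first case the levels are nondecreasing from left to right, contradicting $\lambda(i)\to\infty$ as $i\to-\infty$. In the second case each edge descends by one level unless it is $\bar0\bar1$, and such an edge is followed by $\bar11$ and $1\bar x$. The levels then fall by at least two in every three cells and eventually drop below $\lambda$, which is impossible.
\end{proof}

\section{Universality Frontier}\label{sec:frontier}

We follow the definition of universality in \cite{baburin}. A configuration $c$ is \emph{ultimately periodic} if there are $k$ and $P\ge1$ such that, for each standard basis vector $e_j$ and each sign, $c(i\pm Pe_j)=c(i)$ whenever $\pm i_j>k$.

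\begin{definition}[Asynchronous Universality \cite{baburin}]\label{def:universal}
An ACA is universal if, for some universal partial computable function $U$, there are an ultimately periodic configuration $c^\infty$, a total computable encoder, a total computable decoder and a pattern $p$ with the following properties for every input $w$.
\begin{enumerate}
\item The encoder turns $w$ into a configuration $c_0$ that differs from $c^\infty$ in finitely many cells.
\item If $U(w)$ is defined, then $p$ appears under every schedule, and the decoder returns $U(w)$ from a description of the configuration at the first time this happens.
\item If $U(w)$ is undefined, then $p$ appears under no schedule.
\end{enumerate}
\end{definition}

We make two points explicit: periodicity is required in both directions, and the encoder must list the cells that it alters. Without them, the halting time could be hidden in $c_0$ and the identity rule would be universal. In our constructions $U(w)$ is the output of program $w$ on the empty input, in a standard numbering. The lower bound uses only that the domain of $U$ is undecidable.

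\begin{remark}[The Decoder]\label{rem:decoder}
The definition in \cite{baburin} does not fix which description of $c_t$ is given to the decoder. We take the one supplied by the evolution: the description of $c_0$, in which we record $w$, followed by the $t$ update sets. A decoder then exists whenever the other requirements hold. Indeed, it is a finite check whether some schedule makes $p$ appear within $t$ steps, and in that case $U(w)$ is defined and can be evaluated. We use this convention only for $\mathbb A_4$, where \rle{} supplies a halting signal. For our planar automaton the output is read directly from the changed cells.
\end{remark}

\paragraph{In the plane}
With the von Neumann neighborhood, Lee et al.\ obtained universality with $5$ states \cite{lee03} and later $4$ states \cite{lee05}, and Baburin et al.\ \cite{baburin} with $3$. Schneider and Worsch \cite{schneider} used $3$ states with the Moore neighborhood. Adachi, Lee and Peper \cite{adachi} reached $2$ states by enlarging the radius to $2$. Theorem~\ref{thm:two} shows that no enlargement is needed. Like the rule of \cite{baburin}, and unlike that of \cite{lee03}, our rule is not rotation-symmetric.

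\paragraph{On the line}
Baburin et al.\ \cite{baburin} ruled out the one-way neighborhood and obtained $6$ states from a general $3q$-state simulation of $q$-state automata. Theorems~\ref{thm:lower} and~\ref{thm:four} leave a single case, which we have not been able to decide.

\begin{openquestion}
Is there a universal $3$-state first neighbors ACA?
\end{openquestion}

\section{Non-Universality of Elementary Automata}\label{sec:lower}

\begin{theorem}[Two-State Non-Universality]\label{thm:lower}
No $2$-state first neighbors ACA is universal.
\end{theorem}

Fix such an automaton, with states $0$ and $1$. A \emph{run} is a finite sequence of \emph{flips}, each of which updates one active cell. Every run extends to a schedule. A cell is \emph{frozen} in $c$ if no run from $c$ flips it. A \emph{wave} is a run that flips each cell of some interval exactly once and flips no other cell. We first show that waves suffice to flip any cell that can be flipped at all. We then use them to bound the work needed to produce an unavoidable pattern.

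\begin{lemma}[Waves]\label{lem:wave}
If cell $i$ is not frozen in $c$, then some wave from $c$ flips $i$.
\end{lemma}

\begin{proof}
Take a run that flips $i$. Say that a flipped cell $j$ \emph{needs} its neighbor $j'$ if the state of $j'$ differs from $c(j')$ when $j$ first flips. In that case the first flip of $j'$ precedes that of $j$. Following this relation from $i$ yields an interval $[l,r]$ in which the times of the first flips decrease away from $i$.

Now flip $l,l+1,\ldots,i-1$, then $r,r-1,\ldots,i+1$, and finally $i$. When the turn of a cell comes, exactly the neighbors that it needs have flipped. As there are only two states, it sees the same triple as at its first flip in the original run, and so it is active.
\end{proof}

\begin{lemma}[Bounded Runs]\label{lem:bounded}
For every pattern $p$ there is a constant $B$ with the following property. If $p$ appears under every schedule from a configuration $c$, then it appears during some run from $c$ in which each cell flips at most $B$ times.
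\end{lemma}

\begin{proof}
Translate $p$ so that its domain $D$ lies in $[0,K)\times[0,m)$ and meets row $0$. Whenever $h_k(i)$ is defined, it equals $c(i)+k \bmod 2$. Call $(s,a)\in\{0,1\}\times\Z$ a \emph{site} if
\[
p(k,j)\equiv c(a+j)+s+k \pmod 2\qquad\text{for all }(k,j)\in D.
\]
Its \emph{window} is $[a,a+m)$, and different sites have different windows. The site is \emph{complete} once each cell $a+j$ has flipped at least $s+k$ times for all $(k,j)\in D$. In particular, $K$ flips of every cell in the window complete it. An occurrence of $p$ starting in row $s\ge2$ gives another one in row $s-2$. Hence $p$ appears exactly when some site is complete.

Enumerate the sites and treat them in turn. For the current site, choose a cell that has too few flips. If this cell is frozen, declare the site \emph{blocked} and pass to the next site. Otherwise flip the cell by a wave and repeat. Stop as soon as any site is complete. Each site causes at most $mK$ waves.

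Suppose that a site gets completed. We count the waves that cover a given cell $x$. At most $m$ windows contain $x$. Among the windows lying entirely to the left of $x$, if there are any, let $W$ be the rightmost. At most $m$ of these windows meet $W$. A wave caused by any of the others must cover all of $W$ in order to reach $x$. There are at most $K$ such waves, because $K$ of them complete the site of $W$. The same argument applies to the right of $x$. Thus $x$ flips at most $B=3m^2K+2K$ times, as required.

Suppose instead that every site gets blocked, and let $\rho$ be the resulting finite or infinite sequence of flips. We turn $\rho$ into a schedule that avoids $p$. Call a cell \emph{retired} once it lies in an interval $J$, possibly unbounded, such that the cells bordering $J$ are frozen and $\rho$ makes no further flip in $J$.

Every cell $x$ eventually retires. On each side of $x$, either there are finitely many windows, or some window on that side acquires a frozen cell. So at some time $x$ lies in an interval $J$ that has frozen borders and meets only finitely many windows. Once their sites are blocked, each later wave contains a cell outside $J$ and cannot cross the borders.

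Insert single-cell updates into $\rho$ so that every cell is updated infinitely often after it retires. This gives a schedule. An inserted update is at distance at least two from all later flips of $\rho$, and so commutes with them. A prefix of the schedule therefore has the same flip counts as the corresponding prefix of $\rho$ followed by the inserted updates. Consequently, the frozen cell of a blocked site never receives its missing flips. Thus $p$ never appears, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that the automaton is universal with pattern $p$. By Lemma~\ref{lem:bounded}, $U(w)$ is defined if and only if some run from $c_0$ completes a site while flipping each cell at most $B$ times. We decide this by the standard method of crossing sequences.

Record a run by words $\tau_j$, where $\tau_j$ lists the flips of cells $j$ and $j+1$ in order. These words have length at most $2B$, and almost all are empty. Such a family comes from a run exactly if, for each $j$, the words $\tau_{j-1}$ and $\tau_j$ contain equally many flips of $j$, and each of these flips sees an active triple. The triple is determined by the two words and by $c_0$. For sufficiency, merge the words from left to right, each time inserting the flips of $j+1$ among those of $j$.

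A finite automaton can guess the words, check these conditions, and check that some site is complete. Hence $U(w)$ is defined if and only if $c_0$ has a factor in a fixed regular language. This is decidable, because $c_0$ is a known finite word between two periodic tails. It contradicts the undecidability of the domain of $U$.
\end{proof}

\section{Smaller Universal Asynchronous Automata}\label{sec:small}

\subsection*{Four states on the line}

\begin{theorem}[Four-State Universality]\label{thm:four}
The $4$-state first neighbors ACA $\mathbb A_4$ is universal.
\end{theorem}

We use Cook's theorem in the form given by the compiler in \cite[Section~1]{cook09}, applied to a Turing machine for $U$. The speeds below are those of the $A$ and $\bar E$ gliders of \cite{cook04}.

\begin{theorem}[Rule 110 \cite{cook04,cook09}]\label{thm:cook}
From $w$ one can compute a configuration $\cdots\pi_L\pi_L\,\hat w\,\pi_R\pi_R\cdots$ whose evolution under \rle{} contains the word
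\[
u=01101001101000
\]
if and only if $U(w)$ is defined. The word $\pi_L$ is fixed and contains the ether word $11111000100110$, and $\pi_R$ belongs to a fixed finite set. The periodic configuration generated by $\pi_L$ moves $2$ cells to the right every $3$ steps. The one generated by $\pi_R$ moves $8$ cells to the left every $30$ steps.
\end{theorem}

As in Cook's small Turing machines, our initial configuration follows a slanted path through this evolution. Some care is needed, since the slant shears the history and Definition~\ref{def:universal} allows only one pattern and one background. We need two lemmas, both proved in Appendix~\ref{app:proofs}.

\begin{lemma}[Parity]\label{lem:parity}
In the evolution of the periodic configuration generated by $\pi_L$, all occurrences of $0111$, in all rows, start at positions of the same parity.
\end{lemma}

\begin{lemma}[One Color Suffices]\label{lem:color}
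If $\chi$ is a total computable function with finite range, then there is a total computable $\theta$ such that $U\circ\theta=U$ and $\chi\circ\theta$ is constant.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Place $\hat w$ on cells $0,\ldots,n-1$, and let $X_t(i)$ be the state of cell $i+t$ after $t$ steps of \rle. Then
\[
X_{t+1}(i)=R\bigl(X_t(i),X_t(i+1),X_t(i+2)\bigr),
\]
and $X_t(i)$ depends only on the initial cells $i,\ldots,i+2t$. On the half-line $i\ge n$ the array is periodic in $t$. There we extend it periodically to negative $t$.

\emph{The staircase.} Put $T=n+20$. By Lemma~\ref{lem:parity} we can choose $s_T\in\{-3T,-3T+1\}$ so that, in the left background, $0111$ never starts at a position with the parity of $s_T+T$. For $t\ge T$ put $s_{t+1}=s_t-3$. For $t\le T$ put $s_{t-1}=s_t+4$, unless $0111$ starts at that cell in $X_{t-1}$, in which case put $s_{t-1}=s_t+5$. Since $s_0\ge T>n$, this makes sense for negative $t$ as well. Define
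\[
\lambda(i)=2t+1\quad\text{for } i\in\{s_t,s_t+1\},\qquad
\lambda(i)=2t\quad\text{for } s_t+1<i<s_{t-1}.
\]
This is a staircase. Odd levels occupy two cells and even levels occupy one to three, so
\begin{equation}\label{eq:slope}
\lambda(i)-\lambda(i+3)\in\{1,2\},\qquad\text{with value $2$ if } i+3\le s_T.
\end{equation}
Moreover,
\begin{equation}\label{eq:cone}
i+\lambda(i)\le s_T+2T+1\le-18\qquad\text{for } i\le s_T.
\end{equation}
For no $t$ does $0111$ start at $s_t$ in $X_t$. For $t<T$ this holds by construction. For $t\ge T$ the four entries depend only on the left background by \eqref{eq:cone}, and $s_t+t$ has the parity of $s_T+T$.

\emph{The diagram.} At levels $\ell\ge\lambda(i)$ put
\[
v(i,2t)=X_t(i),\qquad v(i,2t+1)=X_t(i+1).
\]
Equation \eqref{eq:even} holds. Equation \eqref{eq:odd} is the formula for $R$, except that an exception goes unnoticed when $v(i-1,\ell)$ is undefined. It therefore fails only if $(i,\ell)=(s_t,2t+1)$ and $011$ starts at $s_t$ in $X_t$. This word must then continue as $0110$, and we \emph{patch} $v(s_t,2t+1)$ by changing it from $1$ to $0$. The patched entry occurs in just two equations, namely \eqref{eq:odd} at $s_t$ and at $s_t+1$. The first now gives $0\oplus1=R(0,1,1)$. The second sees a reversed edge and gives $1=R(1,1,0)$. So the patched array is a diagram. Let $c_0$ be its initial configuration, whose history is given by Proposition~\ref{prop:simulation}.

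\emph{The halting pattern.} Let $p$, placed at $(k,i)$, prescribe the following entries.
\[
\begin{array}{l|ccccc}
m & 0&1&2&3&4\\ \hline
h_{k+2m-1}(i+3m) & &1&0&1&0\\
h_{k+2m}(i+3m) & \bar0&\bar0&\bar0&\bar0&\bar0\\
h_{k+2m+1}(i+3m) & 1&1&1&1&0
\end{array}
\]
The columns, read in order, spell $u$. Since $R(\alpha,0,\gamma)=\gamma$, a cell $j$ with $X_t(j+1)=0$ shows the bits $X_t(j),X_t(j+1),X_t(j+2)$ at levels $2t,2t+1,2t+2$.

Suppose that $p$ appears at $(k,i)$. The five barred entries have odd levels, and by \eqref{eq:slope} consecutive ones differ in level by $0$ or $1$. So they have a common level $2t+1$. Patches lie in $h_0$, so only the first column could use one. That would force $X_t(i+3)=0$, whereas the second column demands $X_t(i+3)=1$. Hence $u$ starts at $i+1$ in $X_t$. If $t<0$, then $i>n$ and the occurrence repeats at positive times. In either case $U(w)$ is defined.

Conversely, suppose that $u$ starts at $i+1$ in $X_t$, where $t\ge0$ and $i+12\le s_T$. If $2t+1<\lambda(i)$, then $i+14+2t<0$ by \eqref{eq:cone}. The occurrence would then depend only on the left background and be present for every input, which is impossible. So $k=2t+1-\lambda(i)\ge0$, and by \eqref{eq:slope} the pattern appears at $(k,i)$ under every schedule.

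Call $w$ \emph{exceptional} if $u$ starts at $i+1$ in $X_t$ for some $t\ge0$ and some $i>s_T-12$. We have shown that $p$ detects halting for all other inputs. Being exceptional is decidable. Indeed, the restriction of $X_t$ to the relevant half-line evolves on its own and keeps the same spatial period from cell $n$ on, so it ranges over a known finite set.

\emph{A common background.} The two tails of $c_0$ are read from arrays that are periodic in both $t$ and $i$. In either tail, the pair $(t,s_t)$ modulo these periods determines the adjacent part of $c_0$ and the next such pair. Both tails are therefore eventually periodic, from computable positions on, with periods bounded independently of $w$. Let $\chi(w)$ record whether $w$ is exceptional, together with the two periodic configurations that agree with $c_0$ far to the left and far to the right. This is a computable function with finite range.

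Take $\theta$ from Lemma~\ref{lem:color}, and encode $w$ by the configuration constructed for $\theta(w)$. All these configurations are computable finite perturbations of one ultimately periodic $c^\infty$. Exceptional inputs halt and some $\theta(w)$ does not, so no $\theta(w)$ is exceptional. Remark~\ref{rem:decoder} supplies the decoder.
\end{proof}

\subsection*{Two states in the plane}

We call state $1$ \emph{live} and state $0$ \emph{dead}, and denote the four neighbors of a cell by $\mathsf N,\mathsf E,\mathsf S,\mathsf W$.

\begin{definition}[The Automaton $\mathbb A_2$]
In $\mathbb A_2$, a cell with an even number of live neighbors keeps its state. A cell with an odd number of live neighbors becomes live if $\mathsf W$ and $\mathsf S$ are both live, and dead otherwise.
\end{definition}

\begin{theorem}[Two-State Universality]\label{thm:two}
The $2$-state von Neumann ACA $\mathbb A_2$ is universal. The background $c^\infty$ can be chosen doubly periodic and stable. On every encoded input the history is invariant and each cell changes at most once.
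\end{theorem}

Ignoring the diagonal neighbors gives the same result for the Moore neighborhood. In the proof we use the rule in the following form, which lists all active cells.
\begin{itemize}
\item A live cell dies if it has exactly one live neighbor, or if its set of live neighbors is $\mathsf{NES}$ or $\mathsf{NEW}$.
\item A dead cell is born if its set of live neighbors is $\mathsf{WSN}$ or $\mathsf{WSE}$.
\end{itemize}
The rule is invariant under reflection in the main diagonal.

A \emph{wire} is a path of live cells made of long straight pieces and kept away from everything else. Its cells have two live neighbors, and the dead cells along it have at most two, so all of them are stable. When the cell at one end dies, the wire \emph{burns} to the other end, one cell at a time. This is a \emph{signal}. Wires join the \emph{ports} of the blocks in Figure~\ref{fig:blocks}. A signal \emph{enters} a port when the wire has burnt up to it, and \emph{leaves} when the port dies and ignites the wire.

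\begin{figure}[ht]
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\begin{matrix}\cdot&\mathsf N\\ \lv&\lv\\ \lv&\lv\end{matrix}
&
\begin{matrix}\cdot&\mathsf N&\cdot\\ \mathsf W&\lv&\mathsf E\\ \cdot&\mathsf S&\cdot\end{matrix}
&
\begin{matrix}\cdot&\cdot&\cdot\\ \mathsf W&\lv&\mathsf E\\ \cdot&\mathsf S&\cdot\end{matrix}
&
\begin{matrix}
\cdot&\cdot&\cdot&\mathsf O&\cdot\\
\cdot&\cdot&d&e&\cdot\\
\cdot&\cdot&c&b&\cdot\\
\mathsf G&\lv&z&a&\mathsf I\\
\cdot&\lv&\lv&\cdot&\cdot\\
\cdot&\cdot&\mathsf H&\cdot&\cdot
\end{matrix}
\\ \noalign{\medskip}
\gate{ANCHOR}&\gate{JUNCTION}&\gate{DUAL}&\gate{GUARD}
\end{array}
\]
\caption{The four blocks, with north at the top. Dots and the cell $z$ are dead, and all other cells shown are live. Capital letters are ports. From each port a wire continues straight out of the picture, and the remaining surroundings are dead.}
\label{fig:blocks}
\end{figure}

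\begin{lemma}[Blocks]\label{lem:blocks}
The four blocks are stable until a signal enters. Under every schedule they behave as follows, with no cell changing twice and no other signal leaving.
\begin{enumerate}
\item An \gate{ANCHOR} absorbs a signal.
\item Let a \gate{JUNCTION} receive one signal. If it enters at $\mathsf W$ or $\mathsf S$, signals leave at the other three ports. If it enters at $\mathsf E$, it is absorbed.
\item A \gate{DUAL} emits a signal at $\mathsf E$ once signals have entered at both $\mathsf W$ and $\mathsf S$.
\item In an unused \gate{GUARD}, a signal entering at $\mathsf G$ leaves at $\mathsf H$, and a signal entering at $\mathsf I$ after that is absorbed. If the only signal enters at $\mathsf I$, it leaves at $\mathsf O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially each live cell has two or four live neighbors, or three including $\mathsf W$ and $\mathsf S$. The cell $z$ has four, and every other dead cell has at most two. So all cells are stable. A cell dies only when its west or south neighbor is dead, and cannot be reborn unless that neighbor is born. The only birth below is that of $z$. It cannot revive $a$ or $c$, because the south neighbor of $a$ and the west neighbor of $c$ are always dead. It thus suffices to follow the live cells and $z$.

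(1) After the port dies, each cell of the square has two live neighbors.

(2) After port $\mathsf W$ or $\mathsf S$ dies, the center sees $\mathsf{NES}$ or $\mathsf{NEW}$ and dies. The other ports then have one live neighbor each. After port $\mathsf E$ dies, the center sees $\mathsf{WSN}$ and stays live.

(3) The center has two live neighbors after the first signal and one after the second.

(4) The path from $\mathsf G$ to $\mathsf H$ burns like a wire. The first neighbor that $z$ loses is its west neighbor, so $z$ is never born. A later signal at $\mathsf I$ kills $a$ and stops, because $b$ still has two live neighbors.

Now let the only signal enter at $\mathsf I$. Again $a$ dies and $b$ stays live, but this time $z$ sees $\mathsf{WSN}$ and is born. Its west and south neighbors then see $\mathsf{WSE}$ and $\mathsf{WSN}$, respectively, and stay live. The cell $c$ sees $\mathsf{NES}$ and dies, leaving $z$ with two live neighbors. Now $b$ and $d$ have one live neighbor each and die, in either order or together. After both have died, $e$ dies, and then $\mathsf O$.
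\end{proof}

Any finite plane graph of blocks that respects the cyclic order of their ports can be realized in $\Z^2$: draw its edges as disjoint axis-parallel paths and enlarge the drawing. Blocks interact only through signals. So, by induction on time, a network follows Lemma~\ref{lem:blocks} as long as each block receives only the signals allowed there. Every signal makes progress, because every cell is updated infinitely often.

We now build the four single-use gates proposed in \cite{baburin}. We already have \gate{DUAL}. A \gate{FORK} copies a signal to two outputs. A \gate{MERGE} passes a signal from either of two inputs to one output, and a \gate{CROSS} lets two wires cross. The last two gates require \emph{exclusive} inputs, meaning that at most one of them ever carries a signal.

\begin{lemma}[Gates]\label{lem:gates}
The automaton $\mathbb A_2$ implements \gate{FORK}, \gate{MERGE} and \gate{CROSS}. No signal leaves through an input of these gates.
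\end{lemma}

\begin{proof}
A junction with an anchor attached to $\mathsf S$ is a \gate{FORK} with input $\mathsf W$. A junction with anchors attached to $\mathsf N$ and $\mathsf S$ is a \emph{diode}: it passes a signal from $\mathsf W$ to $\mathsf E$ and absorbs one coming from $\mathsf E$. For \gate{MERGE}, lead the inputs through diodes to ports $\mathsf W$ and $\mathsf S$ of a junction, attach an anchor to $\mathsf N$, and use $\mathsf E$ as the output. The signal that runs back along the idle input stops at its diode.

Our \gate{CROSS} is an asynchronous form of the classical crossover by exclusive or gates (see \cite{goldschlager}). Draw the inputs on the left, with $A$ above $B$. Lead $A$ through an upper guard from $\mathsf G$ to $\mathsf H$, and lead $B$ through a lower guard in the same way. Between the guards, merge the two wires and fork the result. Lead the two copies to the ports $\mathsf I$. The two ports $\mathsf O$ are the outputs, on the right. This network is planar if the counterclockwise order of the ports is $\mathsf G,\mathsf H,\mathsf I,\mathsf O$ at the upper guard and the opposite at the lower one. These are the orders in Figure~\ref{fig:blocks} and in its diagonal reflection.

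A signal on $A$ leaves the upper guard at $\mathsf H$ before it reaches the \gate{MERGE}. The upper copy therefore arrives later and is absorbed. The lower guard is unused and passes its copy. So $A$ exits at the lower output, and likewise $B$ exits at the upper one.
\end{proof}

These gates suffice for Boolean circuits \cite{baburin}. We give a direct construction of the tile that we need. It has two auxiliary symbols, $\Rightarrow$ and $\Uparrow$, which will generate the boundary of the computation.

\begin{lemma}[Tiles]\label{lem:tile}
Let $\Gamma$ and $\Sigma$ be finite sets, and let
\[
\varphi\colon(\Gamma\times\Sigma)\cup\{\Rightarrow,\Uparrow\}\longrightarrow(\Gamma\cup\{\Rightarrow\})\times(\Sigma\cup\{\Uparrow\}).
\]
There is a stable square tile with west inputs and matching east outputs indexed by $\Gamma\cup\{\Rightarrow\}$, and south inputs and matching north outputs indexed by $\Sigma\cup\{\Uparrow\}$, that behaves as follows. Suppose that it receives a pair of signals from $\Gamma\times\Sigma$, or $\Rightarrow$ alone, or $\Uparrow$ alone. Once its whole input has arrived, and not before, it emits exactly the two signals named by $\varphi$.
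\end{lemma}

\begin{proof}
Arrange the input wires in the order $\Gamma,\Rightarrow,\Uparrow,\Sigma$. Adjacent exclusive wires can be exchanged by a \gate{CROSS}. We maintain a middle bundle of pairwise exclusive wires, initially $\Rightarrow$ and $\Uparrow$, and add to it one wire for each pair $(\gamma,\sigma)$ in turn.

To add this wire, sort the middle bundle so that its wires $(\gamma,\sigma')$, where $\sigma'\ne\sigma$, lie on the side of $\Sigma$. Fork the input $\sigma$ and move the inner copy across the intervening wires of $\Sigma$ and these wires $(\gamma,\sigma')$. Fork the input $\gamma$ and move the inner copy across the intervening wires of $\Gamma$ and the remaining middle wires. Each crossing is between exclusive wires. The two copies are now adjacent, and we join them by a \gate{DUAL}.

When all pairs have been added, end the wires of $\Gamma$ and $\Sigma$ in anchors. The middle bundle has one wire for each argument of $\varphi$. Fork each of them and sort the copies into two bundles, never crossing the two copies of one wire. In one bundle, sort and merge the wires according to the first component of $\varphi$. In the other, do so according to the second. An output that is never used starts at an anchor.
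\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take a one-tape Turing machine for $U$ that ends by clearing the tape except for the output, moving to the blank on its right, and entering the halting state. View it in the usual way as a first neighbors CA with rule $g\colon\Sigma^3\to\Sigma$. It has a quiescent blank $\sqcup$ and a symbol $\eta$ for the halted head. Apply Lemma~\ref{lem:tile} with $\Gamma=\Sigma^2$ and
\[
\varphi\bigl((\alpha,\beta),\sigma\bigr)=\bigl((\beta,\sigma),g(\alpha,\beta,\sigma)\bigr),\qquad
\varphi(\Rightarrow)=(\Rightarrow,\sqcup),\qquad
\varphi(\Uparrow)=\bigl((\sqcup,\sqcup),\Uparrow\bigr).
\]
Put a diode on every input wire of the tile. Add a \emph{marker}, that is, one live cell far from all others. Let $c^\infty$ be the periodic tiling of the plane by this tile. It is stable.

The encoder can ignite an input by making the port $\mathsf E$ of its diode dead. The wire then burns forward while the diode remains stable. If the initial configuration of the machine is $\sigma_1\cdots\sigma_n$, surrounded by blanks, we ignite the input $\sigma_x$ of tile $(x,1)$ for $1\le x\le n$, the input $\Uparrow$ of tile $(0,1)$, and the input $\Rightarrow$ of tile $(n+1,0)$. This alters $n+2$ cells.

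The tiles $(0,y)$ with $y\ge1$ receive only $\Uparrow$ and send $(\sqcup,\sqcup)$ east. The tiles $(x,0)$ with $x>n$ receive only $\Rightarrow$ and send $\sqcup$ north. By induction on $x+y$, each tile with $x,y\ge1$ receives exactly one pair of signals under every schedule. Its south input is the state of cell $x-y+1$ of the simulated CA at time $y-1$, and its west input consists of the two states to the left of that cell. No other tile receives a signal. Thus all blocks are used as in Lemma~\ref{lem:blocks}. Each cell changes at most once, and the set of cells that change does not depend on the schedule.

Let $p$ prescribe, in row $0$ of the history, a live cell with four dead neighbors. In row $1$ let it prescribe the value $0$ at a cell of the output wire $\eta$, at the offset that this cell has from the marker. No cell changes twice, so $p$ can only be matched starting in row $0$. There the only isolated live cells are the markers. Hence $p$ appears exactly when some tile emits $\eta$. This happens under every schedule if $U(w)$ is defined, and under none otherwise.

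Since $c^\infty$ is stable, at any time only finitely many cells differ from it. When tile $(x,y)$ emits $\eta$, all tiles $(x',y)$ with $1\le x'\le x$ have received their inputs. The burnt south inputs of those with $x'\le x-2$ spell $U(w)$, preceded by blanks. The decoder reads this word from the finite list of changed cells.
\end{proof}

\appendix
\section{Appendix: Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
The background moves two cells to the right every three steps. So the state of cell $j$ at time $t$ can be written as $F(3j-2t)$ for a periodic $F\colon\Z\to\{0,1\}$. The local rule becomes $F(m-2)=R(F(m-3),F(m),F(m+3))$, which says:
\begin{enumerate}
\item[(i)] if $F(m)=0$, then $F(m+3)=F(m-2)$;
\item[(ii)] if $F(m-3)=F(m)=1$, then $F(m+3)=1-F(m-2)$;
\item[(iii)] $F$ contains neither $0001$ nor $0011$.
\end{enumerate}
The ether contains $000$ and $R(0,0,0)=0$, so $F$ contains $00$. It does not contain $000$, since (iii) and periodicity would then make $F$ identically zero. With (iii) it follows that every $00$ lies in a factor $10010$.

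Number the positions of such a factor $0,\ldots,4$. Applying (i) and (ii) at $m=2,3,4,6,7$ gives $F(5)=F(6)=1$, $F(7)=0$ and $F(9)=F(10)=1$. Then (iii) gives $F(8)=1$, and (ii) at $m=8,9$ gives $F(11)=0$ and $F(12)=1$. The factor therefore continues as $1001011\,011101$.

Applying (i) and (ii) at the last two positions of a factor $011101$, and at the position after it, shows that it is followed by $1101$ or $0100$. In the first case the extended word again ends in $011101$. In the second it ends in a new $100$. Hence $F$ is a concatenation of blocks
\[
1001011\,(0111)^k\,010,\qquad k\ge1,
\]
all of even length.

An occurrence of $0111$ starting at cell $j$ at time $t$ means that $F(m)=0$ and $F(m+3)=F(m+6)=F(m+9)=1$, where $m=3j-2t$ has the parity of $j$. Within a block, the only zeros at even offsets are at $2$ and $4$. Neither qualifies, because offsets $11$ and $7$ hold zeros. Thus $m$ always has an odd offset in its block, which fixes the parity of $j$.
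\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:color}]
We use induction on the size of the range, the case of one value being trivial. Fix a value $r$ of $\chi$. Kleene's recursion theorem with parameters gives a total computable function $q$ such that
\[
U(q(w,w'))=\begin{cases}U(w)&\text{if }\chi(q(w,w'))=r,\\ U(w')&\text{otherwise.}\end{cases}
\]
If for every $w$ some $w'$ satisfies $\chi(q(w,w'))=r$, search for the first such $w'$ and put $\theta(w)=q(w,w')$. Otherwise there is a $w_0$ for which no $w'$ does. Then $\theta_0(w')=q(w_0,w')$ satisfies $U\circ\theta_0=U$, and $\chi\circ\theta_0$ omits the value $r$. The induction hypothesis, applied to $\chi\circ\theta_0$, gives a function $\theta_1$, and we take $\theta=\theta_0\circ\theta_1$.
\end{proof}

\end{document}
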